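\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\def\e{{\rm e}}
\def\d{{\rm d}}
\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\D{{\mathcal D}}
\def\S{{\mathbf S}}
\def\T{{\mathbf T}}
\def\U{{\mathbf U}}
\def\M{{\mathsf M}}
\def\tr{{\mathsf \Lambda}}
\def\size{{\mathrm{size}}}
\def\supp{{\mathrm{supp}}}
\def\BHT{{\mathrm{BHT}}}
\def\one{{\mathbf 1}}
\def\l{\langle}
\def\r{\rangle}
\newcommand{\tphi}{\widetilde\varphi}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Endpoint bounds by level sets]{Endpoint bounds for the bilinear Hilbert transform by level sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

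\begin{document}

\begin{abstract}
We give a short proof of the endpoint bounds of Di Plinio and Thiele for the bilinear Hilbert transform, in the stronger form
\[
\|\BHT(f_1,f_2)\|_{\frac23,\infty}\leq C\max\{p_1',p_2'\}\,\|f_1\|_{p_1}\|f_2\|_{p_2},
\qquad \tfrac1{p_1}+\tfrac1{p_2}=\tfrac32,\quad 1<p_1,p_2<2 .
\]
The inputs are cut into level sets, and the classical $L^2$ theory of trees is applied to each pair of pieces. No multi-frequency Calder\'on--Zygmund decomposition or substitute for it is needed. The classical lemmata are proved in full.
\end{abstract}

\maketitle

\section{Introduction and main results}

The endpoint theory of the linear Hilbert transform rests on splitting the input at a certain height and appealing to the $L^2$ theory. The existing proofs of endpoint bounds for the bilinear Hilbert transform ask for much more: they analyze an $L^p$ function, $p<2$, against the many frequencies of a forest of wave packets at once. The purpose of this article is to show that this analysis can be replaced by a splitting according to height.

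Fix a unit vector $\vec\beta\in\R^3$ which is orthogonal to $(1,1,1)$ and has distinct components. For Schwartz functions, set
\[
\BHT(f_1,f_2)(x)=\mathrm{p.v.}\int_\R f_1\big(x-(\beta_1-\beta_3)u\big)\,f_2\big(x-(\beta_2-\beta_3)u\big)\,\frac{\d u}{u},
\]
and let $\Lambda_{\vec\beta}(f_1,f_2,f_3)=\int\BHT(f_1,f_2)f_3$. This form is unchanged when the $f_j$ and the $\beta_j$ undergo the same permutation. Lacey and Thiele \cite{LT1,LT2} proved that
\begin{equation}\label{LT}
\BHT:L^{p_1}\times L^{p_2}\to L^p,\qquad 1<p_1,p_2\leq\infty,\quad \tfrac1p=\tfrac1{p_1}+\tfrac1{p_2},\quad \tfrac23<p<\infty .
\end{equation}
In terms of tuples $\vec\alpha$ with $\alpha_1+\alpha_2+\alpha_3=1$ and $\alpha_j=1/p_j$ for $j=1,2$, the bounds for $\BHT$ and its adjoints fill the interior of the hexagon $-\frac12\leq\alpha_j\leq1$, $j=1,2,3$. The exponent $p=\frac23$ corresponds to one of its three short sides
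\[
\mathcal S_j=\big\{\vec\alpha:\ \alpha_1+\alpha_2+\alpha_3=1,\ \alpha_j=-\tfrac12,\ \max_k\alpha_k<1\big\}.
\]
Below, the sets $F_j\subset\R$ have finite positive measure, and $F'\subset F$ is called \emph{major} if $|F|\leq2|F'|$.

Bilyk and Grafakos \cite{BG} obtained estimates on $\mathcal S_j$ with a logarithmic loss, and Demeter and Di Plinio \cite{DD} obtained estimates without loss for the Walsh model. The main theorem of Di Plinio and Thiele \cite[Theorem 2]{DPT} is the following. Given $\vec\alpha\in\mathcal S_3$, $f_1\in L^{1/\alpha_1}$ and $F_2,F_3$, there is a major subset $F_3'$ of $F_3$ such that
\begin{equation}\label{DPT}
|\Lambda_{\vec\beta}(f_1,f_2,f_3)|\leq\frac{C_{\vec\beta}\,\|f_1\|_{\frac1{\alpha_1}}|F_2|^{\alpha_2}|F_3|^{-\frac12}}{(1-\alpha_1)(1-\alpha_2)}
\Big(\max\Big\{\log\tfrac{|F_3|}{|F_2|},\tfrac1{1-\alpha_1}\Big\}\Big)_*^{2\alpha_1-1}
\end{equation}
for all $|f_2|\leq\one_{F_2}$ and $|f_3|\leq\one_{F_3'}$, where $(t)_*=(1+t)(\log(\e+t))^3$. From it they derived restricted type estimates on $\mathcal S_j$ with a doubly logarithmic loss. Their proof sharpens the multi-frequency Calder\'on--Zygmund decomposition of Nazarov, Oberlin and Thiele \cite{NOT} by means of wave packets with almost exponential decay.

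The losses were removed recently by Di Plinio \cite{DP} and, for the symmetric transform, by Hu \cite{Hu}. Both reach the bound $L^{p_1}\times L^{p_2}\to L^{2/3,\infty}$, with constants whose dependence on the exponents is not tracked. Both rely on a new forest estimate for $f_1\in L^{p_1}$, which comes from a further refinement of the multi-frequency decomposition in \cite{DP}, and from a local supremum estimate for sums of wave packets in \cite{Hu}. Still more recently, \eqref{LT} has been extended to $p>\frac12$; see Alves and Grafakos \cite{AG}, and Lie \cite{Lie} for the symmetric transform. These much longer arguments exploit cancellation which is absent from the usual model sums \cite{Lac}. The bound of \cite{AG} grows like an unspecified power of $\max\{p_1',p_2'\}$.

We obtain \eqref{DPT}, and the other main results of \cite{DPT}, from a single estimate.

\begin{theorem}\label{main}
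Let $\alpha_1+\alpha_2+\alpha_3=1$ with $\frac12\leq\alpha_1,\alpha_2<1$ and $-\frac12\leq\alpha_3\leq-\frac14$, and set
\[
L=\max\Big\{\frac1{1-\alpha_1},\frac1{1-\alpha_2}\Big\}.
\]
Let nonnegative functions $h_j\in L^{1/\alpha_j}(\R)$, $j=1,2$, and a set $F_3$ be given. There is a major subset $F_3'$ of $F_3$, depending only on $\vec\alpha,h_1,h_2,F_3$, such that
\[
|\Lambda_{\vec\beta}(f_1,f_2,f_3)|\leq C_{\vec\beta}\,L\,\|h_1\|_{\frac1{\alpha_1}}\|h_2\|_{\frac1{\alpha_2}}|F_3|^{\alpha_3}
\]
for all $|f_1|\leq h_1$, $|f_2|\leq h_2$, $|f_3|\leq\one_{F_3'}$. Moreover, $\BHT$ maps $L^{1/\alpha_1}\times L^{1/\alpha_2}$ into $L^{1/(1-\alpha_3),\infty}$ with norm at most $C_{\vec\beta}L$.
\end{theorem}

On $\mathcal S_3$, the choice $h_1=|f_1|$, $h_2=\one_{F_2}$ gives \eqref{DPT} without the starred factor. The choice $h_j=\one_{F_j}$ and the symmetry of $\Lambda_{\vec\beta}$ give Corollary 4 of \cite{DPT} without the double logarithm, and with it Conjecture 1 of that paper. The linear dependence on $L$ along $\mathcal S_3$ appears to be new. Some growth is unavoidable, since restricted weak type fails when $\alpha_1=1$ \cite[Section 23]{AG}.

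Two further estimates concern the corner $(1,\frac12,-\frac12)$ and the line $\alpha_2=\frac12$ leading to it.

\begin{corollary}\label{corner}
Given $f_2\in L^2(\R)$ and $F_1,F_3$, there is a major subset $F_3'$ of $F_3$ such that
\[
|\Lambda_{\vec\beta}(f_1,f_2,f_3)|\leq C_{\vec\beta}|F_1|\,\|f_2\|_2|F_3|^{-\frac12}\log\Big(\e+\tfrac{|F_3|}{|F_1|}\Big)
\qquad\forall\,|f_1|\leq\one_{F_1},\ |f_3|\leq\one_{F_3'}.
\]
\end{corollary}

\begin{corollary}\label{line}
Given $0\leq\alpha_1<1$, $f_1\in L^{1/\alpha_1}(\R)$, $f_2\in L^2(\R)$ and $F_3$, there is a major subset $F_3'$ of $F_3$ such that
\[
|\Lambda_{\vec\beta}(f_1,f_2,f_3)|\leq\frac{C_{\vec\beta}}{1-\alpha_1}\|f_1\|_{\frac1{\alpha_1}}\|f_2\|_2|F_3|^{\frac12-\alpha_1}
\qquad\forall\,|f_3|\leq\one_{F_3'}.
\]
\end{corollary}

Corollary \ref{corner} is Theorem 1 of \cite{DPT}. Corollary \ref{line} is Theorem 3 of \cite{DPT} without its starred factor. This improvement is due to Di Plinio and Fragkos \cite{DF}, who used a smooth multi-frequency decomposition.

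We close with the idea of the proof. The classical theory of trees asks for two pieces of information on a function: an $L^2$ norm, and a bound on its $L^1$ averages over the spatial intervals of the tiles. A function in $L^p$, $1<p<2$, has no $L^2$ norm, and the multi-frequency decomposition is designed to supply one. But if $g$ is the part of $f$ where $|f|\sim\lambda$, then
\begin{equation}\label{idea}
|g|\lesssim\lambda^{1-p}|f|^p,\qquad |g|^2\lesssim\lambda^{2-p}|f|^p .
\end{equation}
The second inequality supplies the $L^2$ norm. The first shows that the averages of $g$ are \emph{small} when $\lambda$ is large, wherever the maximal function of $|f|^p$ is under control. On $\mathcal S_3$, the gain in the first inequality for one input cancels exactly the loss in the second for the other input. A single exceptional set serves all heights $\lambda$, and the contributions of the pairs of level sets decay geometrically away from a diagonal.

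This replaces the forest estimates of \cite{DPT,DP,Hu}. The argument also makes it unnecessary to treat the tiles inside the exceptional set separately, or to interpolate at the end. The proof of Theorem \ref{main} uses only textbook real analysis. The bound \eqref{LT} is invoked for one exponent pair, $L^\infty\times L^2\to L^2$, and only in the range $\alpha_1<\frac34$ of Corollary \ref{line}.

\subsection*{Outline of the article}
Sections \ref{secmodel} and \ref{sectrees} are classical in substance, and are included so that nothing has to be taken on trust. The wave packet representation of Section \ref{secmodel} follows Do and Thiele \cite{DT}. The lemmata of Section \ref{sectrees} go back to \cite{LT1,LT2,MTT}; see also \cite{Th}. They lead to Proposition \ref{local}, a form of the size and energy estimate of Muscalu, Tao and Thiele \cite{MTT2}, localized in the manner of Benea and Muscalu \cite{BM} and of Culiuc, Di Plinio and Ou \cite{CDO}. A reader who knows this material may go from the statement of Proposition \ref{local} to Section \ref{secglobal} and Subsection \ref{sslevel}, which contain the new argument. Sorting tiles by maximal averages, as we do in Section \ref{secglobal}, is familiar from \cite{BM,CDO}. Summation over pairs of level sets is the usual mechanism of bilinear real interpolation, and in that role it is the last step of \cite{DP,Hu}. Here it is carried out inside the model sum, under one exceptional set, by means of \eqref{idea}.

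\subsection*{Notational remarks}
Implicit constants depend only on $\vec\beta$. We write $\l f,g\r=\int f\bar g$ and $\widehat f(\xi)=\int f(x)\e^{-2\pi ix\xi}\,\d x$. The uncentered maximal operator $\M$ satisfies $|\{\M f>\lambda\}|\leq2\|f\|_1/\lambda$. An interval $I$ has center $c(I)$, and $aI$ is its concentric dilate. We set
\[
\chi_I(x)=\Big(1+\frac{|x-c(I)|^2}{|I|^2}\Big)^{-1},\qquad
[f]_I=\sup_{J\supset I}\frac1{|J|}\int_J|f|,
\]
the supremum being over intervals. The quantity $[f]_I$ decreases as $I$ grows, and
\begin{equation}\label{avg}
\int|f|\chi_I\lesssim|I|\,[f]_I,\qquad
\big[|f|^\theta\big]_I\leq[f]_I^\theta,\qquad
\M f\geq\frac{[f]_I}a\ \text{ on }aI,
\end{equation}
for $0<\theta\leq1\leq a$. The last property holds because $I\subset J$ implies $aI\subset aJ$. In Sections \ref{secmodel} to \ref{secglobal}, the functions $f,f_j,g_j$ are bounded and compactly supported unless stated otherwise.

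\section{The model sums for $\Lambda_{\vec\beta}$}\label{secmodel}

\subsection{A wave packet representation}
Let $\vec\gamma=3^{-1/2}(\beta_2-\beta_3,\beta_3-\beta_1,\beta_1-\beta_2)$, a unit vector orthogonal to $\vec\beta$ and to $(1,1,1)$. Its components are nonzero. The ratios $\beta_j/\gamma_j$ are distinct, because $\vec\beta\times\vec\gamma$ is a nonzero multiple of $(1,1,1)$. Fix an even Schwartz function $\phi\geq0$, not identically zero, with $\widehat\phi$ supported in $\{|\xi|\leq\min_j|\gamma_j|\}$. Set
\[
\Psi(u)=\int_\R\prod_{j=1}^3\phi(z-\beta_ju)\,\d z,\qquad
\psi(u)=\Psi(u)\sin(2\pi\kappa u),\qquad c_0=\int_0^\infty\psi .
\]
Then $\Psi$ is an even Schwartz function. By integration by parts and the Riemann--Lebesgue lemma, $2\pi\kappa c_0\to\Psi(0)>0$ as $\kappa\to\infty$. Fix $\kappa$ so large that $c_0\neq0$ and the numbers $\nu_j=\kappa\beta_j/\gamma_j$ satisfy
\begin{equation}\label{sep}
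|\nu_i-\nu_j|\geq10,\qquad i\neq j .
\end{equation}
For $N>1$, the kernel
\[
K_N(u)=\frac1{c_0}\int_{1/N}^N\psi\Big(\frac ut\Big)\frac{\d t}{t^2}=\frac1{c_0u}\int_{|u|/N}^{N|u|}\psi
\]
is an odd Schwartz function. It satisfies $|K_N(u)|\lesssim1/|u|$ and tends to $1/u$ as $N\to\infty$. Define $\BHT_N$ like $\BHT$, with $K_N(u)$ in place of $1/u$. By oddness and dominated convergence,
\begin{equation}\label{conv}
\BHT_N(f_1,f_2)\to\BHT(f_1,f_2)\quad\text{pointwise, for Schwartz functions }f_1,f_2 .
\end{equation}

For $y,\eta\in\R$ and $t>0$, let
\[
\phi^j_{y,\eta,t}(x)=t^{-1}\phi\Big(\frac{x-y}t\Big)\e^{2\pi i\gamma_j(\eta+\nu_j/t)x}.
\]
We claim that
\begin{equation}\label{repr}
\iint\prod_{j=1}^3\l f_j,\phi^j_{y,\eta,t}\r\,\d\eta\,\d y
=\sqrt3\iint\prod_{j=1}^3f_j(z-\beta_ju)\,\Psi\Big(\frac ut\Big)\frac{\e^{2\pi i\kappa u/t}}{t^2}\,\d u\,\d z .
\end{equation}
Indeed, write the product on the left as an integral over $\vec x\in\R^3$, and substitute $\vec x=z(1,1,1)-u\vec\beta+r\vec\gamma$. The Jacobian is $\sqrt3$ and the oscillating factor is $\e^{-2\pi i\eta r}\e^{2\pi i\kappa u/t}$. Each of the three pairings is bounded and square integrable in $\eta$, so Fourier inversion applies, and the integration in $\eta$ sets $r=0$. The integration in $y$ then produces $t^{-2}\Psi(u/t)$.

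Subtract from \eqref{repr} the same identity with $-\kappa$ in place of $\kappa$, and integrate over $1/N<t<N$. It follows that $|\int\BHT_N(f_1,f_2)f_3|$ is bounded by a constant times the sum of
\begin{equation}\label{cont}
\int_0^\infty\iint\prod_{j=1}^3|\l f_j,\phi^j_{y,\eta,t}\r|\,\d\eta\,\d y\,\d t
\end{equation}
and of the same expression with $-\nu_j$ in place of $\nu_j$. The two are handled identically.

\subsection{Tiles and model sums}
Set $D=5+\max_j|\nu_j|$, fix an integer $R>2D$, and let $\D$ be the grid of intervals $[R^kn,R^k(n+1))$, $k,n\in\Z$. In \eqref{cont}, substitute
\[
t=\tau|I|,\qquad y=\inf I+y_0|I|,\qquad\eta=\frac{Rn+\eta_0}t,
\]
where $I\in\D$, $n\in\Z$ and $(\tau,y_0,\eta_0)\in[1,R)\times[0,1)\times[0,R)$. For each $I$ and $n$ we have $\d\eta\,\d y\,\d t=\tau^{-1}|I|\,\d\eta_0\,\d y_0\,\d\tau$.

Fix $(\tau,y_0,\eta_0)$. A \emph{tile} is a pair $s=(I_s,\eta_s)$ with $I_s\in\D$ and $\eta_s=(Rn+\eta_0)/|I_s|$ for some $n\in\Z$. Let $\varphi_{s,j}$ be the corresponding function $\phi^j_{y,\eta,t}$, and put
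\[
\zeta_{s,j}=\eta_s+\frac{\nu_j}{|I_s|},\qquad
\omega_{s,j}=\Big[\zeta_{s,j}-\frac1{|I_s|},\,\zeta_{s,j}+\frac1{|I_s|}\Big],\qquad\rho_j=\frac{\gamma_j}\tau .
\]
Then $\supp\,\widehat{\varphi_{s,j}}\subset\{\rho_j\xi:\xi\in\omega_{s,j}\}$, and
\begin{equation}\label{decay}
\Big|\big(\e^{-2\pi i\rho_j\zeta_{s,j}\,\cdot}\,\varphi_{s,j}\big)^{(k)}\Big|\lesssim|I_s|^{-1-k}\chi_{I_s}^3,\qquad k=0,1 .
\end{equation}
For a finite collection $\S$ of tiles, the \emph{model sum} is
\[
\tr_\S(f_1,f_2,f_3)=\sum_{s\in\S}|I_s|\prod_{j=1}^3|\l f_j,\varphi_{s,j}\r| .
\]
We have shown that
\begin{equation}\label{reduction}
\Big|\int\BHT_N(f_1,f_2)f_3\Big|\lesssim\sup\tr_\S(f_1,f_2,f_3),
\end{equation}
where the supremum is over $\S$, over $(\tau,y_0,\eta_0)$, and over the sign of $\vec\nu$. All estimates below are uniform in these choices.

\section{Trees, size, and a local estimate}\label{sectrees}

\subsection{Trees and size}
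A \emph{tree} with \emph{top} $(J,\xi)\in\D\times\R$ is a finite subset $\T$ of
\[
\T(J,\xi)=\big\{s:\ I_s\subset J,\ |I_s|\,|\eta_s-\xi|\leq D\big\}.
\]
Since $R>2D$, distinct tiles of a tree have distinct spatial intervals. The numbers $\delta_j(s)=|I_s|(\zeta_{s,j}-\xi)$, $s\in\T$, satisfy $|\delta_j(s)|\leq2D-5$. The tree is \emph{$j$-lacunary} if $|\delta_j(s)|\geq5$ for all $s\in\T$. Define
\[
\size_j(f;\S)=\sup\Big(\frac1{|J|}\sum_{s\in\T}|I_s|\,|\l f,\varphi_{s,j}\r|^2\Big)^{\frac12},
\]
the supremum being over all $j$-lacunary trees $\T\subset\S$, with any top $(J,\xi)$. A single tile $s$ is a $j$-lacunary tree with top $(I_s,\zeta_{s,j}-5/|I_s|)$. Hence
\begin{equation}\label{single}
|\l f,\varphi_{s,j}\r|\leq\size_j(f;\S),\qquad s\in\S .
\end{equation}

\begin{lemma}\label{tree}
If $\T$ is a tree with top $(J,\xi)$, then $\tr_\T(f_1,f_2,f_3)\leq3|J|\prod_{j=1}^3\size_j(f_j;\T)$.
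\end{lemma}

\begin{proof}
By \eqref{sep}, each $s\in\T$ has $|\delta_j(s)|<5$ for at most one $j$. So $\T$ is a union of three trees, each lacunary for two of the indices. On each of them, use the Cauchy--Schwarz inequality for these two indices and \eqref{single} for the third.
\end{proof}

The next two lemmata concern one index $j$, which we drop from the notation. Given $Q\in\D$, set $\tphi_s=\varphi_s/\chi_Q$ for the tiles with $I_s\subset Q$, so that
\[
\l f,\varphi_s\r=\l f\chi_Q,\tphi_s\r .
\]
Since $1/\chi_Q$ is a polynomial, the frequency support of $\tphi_s$ lies in that of $\varphi_s$. Since $\chi_{I_s}\lesssim\chi_Q$, the function $\tphi_s$ obeys \eqref{decay} with $\chi_{I_s}^2$ in place of $\chi_{I_s}^3$. If $|I_{s'}|\leq|I_s|$, then $\chi_{I_s}\chi_{I_{s'}}\lesssim\inf_{I_{s'}}\chi_{I_s}$ everywhere, and therefore
\begin{equation}\label{inner}
|I_s||I_{s'}|\,|\l\tphi_s,\tphi_{s'}\r|\lesssim\int_{I_{s'}}\chi_{I_s}.
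\end{equation}
The left side vanishes unless $\omega_s\cap\omega_{s'}\neq\emptyset$, which for $|I_s|=|I_{s'}|$ forces $\eta_s=\eta_{s'}$. So Schur's test gives, for any finitely many coefficients $c_s$,
\begin{equation}\label{schur}
\sum_{|I_s|=|I_{s'}|}|I_s||I_{s'}|\,|c_sc_{s'}\l\tphi_s,\tphi_{s'}\r|\lesssim\sum_s|I_s||c_s|^2 .
\end{equation}

\begin{lemma}\label{sizemax}
We have $\size(f;\S)\lesssim\max_{s\in\S}[f]_{I_s}$.
\end{lemma}

\begin{proof}
Call the maximum $\lambda$; we may assume $\lambda>0$. Let $\T\subset\S$ be a nonempty lacunary tree with top $(J,\xi)$, and take $Q=J$ above. For $s\in\T$, the interval $\omega_s$ lies in $\{\zeta:4\leq|I_s||\zeta-\xi|\leq2D\}$. Thus the $\tphi_s$ of different scales are orthogonal, and \eqref{schur} yields by duality
\begin{equation}\label{bessel}
\sum_{s\in\T}|I_s|\,|\l g,\tphi_s\r|^2\lesssim\|g\|_2^2,\qquad g\in L^2(\R).
\end{equation}
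By \eqref{avg}, $\|f\chi_J\|_1\lesssim\lambda|J|$. Let $H$ range over the maximal intervals of $\D$ on which the average of $|f|\chi_J$ exceeds $3\lambda$. The ordinary Calder\'on--Zygmund decomposition of $\e^{-2\pi i\rho\xi\,\cdot}f\chi_J$ gives $f\chi_J=g+b$, where $b=\sum_Hb_H$, each $b_H$ is supported in $H$, and
\[
\|g\|_\infty\lesssim\lambda,\qquad\|g\|_1+\sum_H\|b_H\|_1\lesssim\lambda|J|,\qquad\int b_H(x)\e^{-2\pi i\rho\xi x}\,\d x=0 .
\]
By \eqref{bessel}, the contribution of $g$ to $\sum_{s\in\T}|I_s||\l f,\varphi_s\r|^2$ is $\lesssim\lambda^2|J|$. Also $|\l b,\tphi_s\r|\leq|\l f,\varphi_s\r|+|\l g,\tphi_s\r|\lesssim\lambda$. The same bound for the contribution of $b$ thus follows from
\begin{equation}\label{bad}
\sum_{s\in\T}|I_s|\,|\l b_H,\tphi_s\r|\lesssim\|b_H\|_1 .
\end{equation}
Consider the terms of \eqref{bad} with $|I_s|=\ell$. If $\ell>|H|$, we use the cancellation of $b_H$ and the bound $|(\e^{-2\pi i\rho\xi\,\cdot}\tphi_s)'|\lesssim\ell^{-2}\chi_{I_s}^2$. These terms add up to $\lesssim(|H|/\ell)\|b_H\|_1$. If $\ell\leq|H|$, then $I_s$ is disjoint from $3H$, for otherwise $I_s\subset3H$ and $[f]_{I_s}>\lambda$. By the decay of $\tphi_s$, these terms add up to $\lesssim(\ell/|H|)^3\|b_H\|_1$. Summation over $\ell$ proves \eqref{bad}.
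\end{proof}

\subsection{The size lemma and a local estimate}

\begin{lemma}\label{select}
Let $Q\in\D$ contain $I_s$ for all $s\in\S$, and let $\size(f;\S)\leq\sigma$, $\sigma>0$. There are finitely many tops $(J_n,\xi_n)$ such that
\[
\size\Big(f;\S\setminus\bigcup_n\T(J_n,\xi_n)\Big)\leq\frac\sigma2,\qquad
\sum_n|J_n|\lesssim\frac{\|f\chi_Q\|_2^2}{\sigma^2}.
\]
\end{lemma}

\begin{proof}
Write $c_s=\l f,\varphi_s\r$. Call a tree $\T$ with top $(J,\xi)$ \emph{heavy} if $\sum_{s\in\T}|I_s||c_s|^2\geq\sigma^2|J|/8$. Call it \emph{upper} if $\delta(s)\geq5$ for all $s\in\T$, and \emph{lower} if $\delta(s)\leq-5$ for all $s\in\T$. As long as the remaining collection contains a heavy upper tree, choose one, $\T_n$, whose top $(J_n,\xi_n)$ has maximal $\xi_n$, and remove all tiles of $\T(J_n,\xi_n)$. The maximum exists: finitely many pairs $(\T,J)$ compete, each with a compact set of admissible $\xi$. The $\xi_n$ are nonincreasing. Afterwards do the same with heavy lower trees and minimal $\xi_n$. What remains has size at most $\sigma/2$. We estimate $\sum|J_n|$ for the upper trees; the lower trees are symmetric.

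We first claim that, for $s\in\T_n$ and $s'\in\T_{n'}$,
\begin{equation}\label{strong}
|I_{s'}|<|I_s|,\quad|\zeta_s-\zeta_{s'}|\leq\frac4{|I_{s'}|}\qquad\Longrightarrow\qquad I_{s'}\cap J_n=\emptyset .
\end{equation}
Indeed, $|\zeta_s-\xi_n|\leq2D/|I_s|<1/|I_{s'}|$, so $|\zeta_{s'}-\xi_n|<5/|I_{s'}|$. As $\T_{n'}$ is an upper tree, this implies $\xi_{n'}<\xi_n$, whence $n<n'$. It also implies $|\eta_{s'}-\xi_n|\leq D/|I_{s'}|$. If $I_{s'}$ met $J_n$, it would be contained in $J_n$, and $s'$ would have been removed at step $n$. This proves \eqref{strong}.

Let $\U=\bigcup_n\T_n$, a disjoint union. For $s\in\T_n$, let $\U(s)$ consist of the $s'\in\U$ with $|I_{s'}|<|I_s|$ and $\omega_{s'}\cap\omega_s\neq\emptyset$. Such $s'$ satisfy $|\zeta_s-\zeta_{s'}|\leq2/|I_{s'}|$, so $I_{s'}\cap J_n=\emptyset$. Moreover, the intervals $I_{s'}$, $s'\in\U(s)$, are pairwise disjoint. To see this, take distinct $s',s''\in\U(s)$ with $|I_{s''}|\leq|I_{s'}|$, so that $|\zeta_{s'}-\zeta_{s''}|\leq4/|I_{s''}|$. If the lengths are equal, then $\eta_{s'}=\eta_{s''}$ and so $I_{s'}\neq I_{s''}$. If they are not, apply \eqref{strong} to $s',s''$.

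Set $X=\sum_{s\in\U}|I_s||c_s|^2$ and $G=\sum_{s\in\U}|I_s|c_s\tphi_s$. Expand $\|G\|_2^2$. Use \eqref{schur} for pairs of equal scale, and \eqref{inner} with $|c_s|\leq\sigma$ for the others. This gives
\[
\|G\|_2^2\lesssim X+\sigma^2\sum_n\sum_{s\in\T_n}\int_{\R\setminus J_n}\chi_{I_s}\lesssim X+\sigma^2\sum_n|J_n|\lesssim X .
\]
In the second step we used that the intervals $I_s\subset J_n$ of length $R^{-k}|J_n|$ contribute $\lesssim(1+k)R^{-k}|J_n|$, and in the third that the trees are heavy. Hence $X=\l f\chi_Q,G\r\lesssim\|f\chi_Q\|_2X^{1/2}$, and $\sigma^2\sum_n|J_n|\leq8X\lesssim\|f\chi_Q\|_2^2$.
\end{proof}

The following is the only result of this section used later.

\begin{proposition}\label{local}
Let $Q\in\D$ contain $I_s$ for all $s\in\S$. Let $A_1,A_2,B_1,B_2,B_3$ be positive numbers with
\[
\max_{s\in\S}[f_j]_{I_s}\leq A_j\quad(j=1,2),\qquad\|f_j\chi_Q\|_2\leq B_j\quad(j=1,2,3).
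\]
Then
\[
\tr_\S(f_1,f_2,f_3)\lesssim A_1B_2B_3\log\Big(\e+\frac{A_2B_1}{A_1B_2}\Big).
\]
\end{proposition}

\begin{proof}
Choose $k_0\in\Z$ with $\size_j(f_j;\S)\leq2^{-k_0}B_j$ for all $j$. For $k=k_0,k_0+1,\dots$ in turn, apply Lemma \ref{select} to the remaining collection three times, with $f=f_j$ and $\sigma=2^{-k}B_j$. The set $\S_k$ removed at step $k$ has $\size_j(f_j;\S_k)\leq2^{-k}B_j$, and is a union of trees whose top intervals have total length $\lesssim4^k$. By \eqref{single}, tiles that are never removed contribute nothing. Lemmata \ref{tree} and \ref{sizemax} give
\begin{align*}
\tr_{\S_k}(f_1,f_2,f_3)&\lesssim4^k\min\{A_1,2^{-k}B_1\}\min\{A_2,2^{-k}B_2\}\,2^{-k}B_3\\
&\leq A_1B_2B_3\min\Big\{2^k\frac{A_2}{B_2},\,1,\,2^{-k}\frac{B_1}{A_1}\Big\}.
\end{align*}
Finally, $\sum_{k\in\Z}\min\{2^kx,1,2^{-k}y\}\lesssim\log(\e+xy)$ for all $x,y>0$.
\end{proof}

\section{An estimate for functions with a common majorant}\label{secglobal}

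We now apply Proposition \ref{local} to two functions which are controlled by one integrable function, as in \eqref{idea}. The reader may first take $\theta_1=\theta_2=1$. Other values are needed only for the lowest level sets.

\begin{proposition}\label{global}
Let $v\in L^1(\R)$ be nonnegative, $\frac58\leq\theta_1\leq1$, $\frac12\leq\theta_2\leq1$, and $a_j,b_j>0$. Suppose that
\[
|g_j|\leq a_jv^{\theta_j},\qquad|g_j|\leq b_jv^{\frac12}\qquad(j=1,2),\qquad|g_3|\leq\one_{\{\M v\leq8\}} .
\]
Then, for every finite collection $\S$ of tiles,
\[
\tr_\S(g_1,g_2,g_3)\lesssim a_1b_2\log\Big(\e+\frac{a_2b_1}{a_1b_2}\Big)\|v\|_1 .
\]
The same statement holds with the indices $1$ and $2$ interchanged.
\end{proposition}

\begin{proof}
We may assume $\|v\|_1>0$. Split $\S$ into the collections
\[
\S^k=\{s\in\S:2^k<[v]_{I_s}\leq2^{k+1}\},\qquad k\in\Z .
\]
Let $\mathcal Q_k$ be the set of maximal intervals in $\{I_s:s\in\S^k\}$. They are pairwise disjoint and contained in $\{\M v>2^k\}$, so
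\begin{equation}\label{count}
\sum_{Q\in\mathcal Q_k}|Q|\leq2^{1-k}\|v\|_1 .
\end{equation}
Fix $Q\in\mathcal Q_k$ and let $\S^{k,Q}=\{s\in\S^k:I_s\subset Q\}$. By \eqref{avg}, for $j=1,2$,
\[
\max_{s\in\S^{k,Q}}[g_j]_{I_s}\lesssim a_j2^{k\theta_j},\qquad
\|g_j\chi_Q\|_2\lesssim b_j2^{\frac k2}|Q|^{\frac12}.
\]
If $k\geq3$, then \eqref{avg} also gives $\M v>8$ on $2^{k-3}Q$, so that $g_3$ vanishes there. Thus, for all $k$,
\[
\|g_3\chi_Q\|_2\lesssim\min\{1,2^{-\frac{3k}2}\}|Q|^{\frac12}.
\]
Proposition \ref{local} now yields
\[
\tr_{\S^{k,Q}}(g_1,g_2,g_3)\lesssim a_1b_2\log\Big(\e+\frac{a_2b_1}{a_1b_2}\,2^{k(\theta_2-\theta_1)}\Big)\,2^{k(\theta_1+\frac12)}\min\{1,2^{-\frac{3k}2}\}\,|Q| .
\]
Sum over $Q$ using \eqref{count}, and then over $k$. The claim follows because
\[
\sum_{k\in\Z}(1+|k|)\,2^{k(\theta_1-\frac12)}\min\{1,2^{-\frac{3k}2}\}\lesssim1
\]
for $\frac58\leq\theta_1\leq1$. The indices $1$ and $2$ play symmetric roles in Sections \ref{secmodel} and \ref{sectrees}, which gives the last assertion.
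\end{proof}

\begin{remark}
The case of subindicator functions is already settled at this point. If $|g_j|\leq\one_{F_j}$ for $j=1,2$, take $a_j=b_j^2=|F_j|/|F_3|$, $\theta_j=1$ and $v=a_1^{-1}\one_{F_1}+a_2^{-1}\one_{F_2}$. The resulting bound is
\[
|F_1|\,|F_2|^{\frac12}|F_3|^{-\frac12}\log\big(\e+|F_2|/|F_1|\big).
\]
The logarithm does not involve $F_3$. For $|F_1|\leq|F_2|$ it is absorbed by any positive power of $|F_2|/|F_1|$, which gives the restricted type estimates on $\mathcal S_3$.
\end{remark}

\section{Proofs of the main results}\label{secproofs}

\subsection{Proof of Theorem \ref{main}: the model sums}\label{sslevel}
By symmetry we may assume $\alpha_1\geq\alpha_2$. With $\eps_j=1-\alpha_j$, the hypotheses give
\begin{equation}\label{exps}
\alpha_1\geq\tfrac58,\qquad1=L\eps_1\leq L\eps_2\leq L,\qquad
0\leq\alpha_1-\tfrac12\leq\eps_2,\qquad0\leq\alpha_2-\tfrac12\leq\eps_1 .
\end{equation}
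By homogeneity we may assume that the functions $w_j=h_j^{1/\alpha_j}$ satisfy $\|w_1\|_1=\|w_2\|_1=|F_3|$. The set
\[
F_3'=F_3\cap\{\M(w_1+w_2)\leq8\}
\]
is then a major subset of $F_3$. We claim that
\begin{equation}\label{goal}
\tr_\S(f_1,f_2,f_3)\lesssim L\,|F_3|
\end{equation}
for all bounded, compactly supported functions with $|f_1|\leq h_1$, $|f_2|\leq h_2$ and $|f_3|\leq\one_{F_3'}$.

For $j=1,2$, let $f_{j,m}$ and $w_{j,m}$ be the restrictions of $f_j$ and $w_j$ to the level sets
\[
\{w_j\leq\e^L\}\quad\text{if }m=0,\qquad\{\e^{Lm}<w_j\leq\e^{L(m+1)}\}\quad\text{if }m\geq1 .
\]
Fix $m,n\geq0$. We apply Proposition \ref{global} to $(f_{1,m},f_{2,n},f_3)$, with $v=w_{1,m}+w_{2,n}$. Its hypothesis on $f_3$ holds because $v\leq w_1+w_2$. Since $|f_j|\leq w_j^{\alpha_j}$, it follows from \eqref{exps} that the other hypotheses hold with
\[
a_1=\e^{-L\eps_1m},\qquad b_1=\e^{L\eps_2(m+1)},\qquad a_2=\e^{-L\eps_2n},\qquad b_2=\e^{L\eps_1(n+1)} .
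\]
Here $\theta_1=1$ if $m\geq1$ and $\theta_1=\alpha_1$ if $m=0$. Likewise $\theta_2=1$ if $n\geq1$ and $\theta_2=\alpha_2$ if $n=0$. Writing $d=m-n$, we have
\[
a_1b_2=\e^{1-d},\qquad a_2b_1=\e^{L\eps_2(1+d)} .
\]
The logarithm of the ratio of these two numbers is $\lesssim L(1+|d|)$ in absolute value. If $d\geq0$, we use Proposition \ref{global} as stated. If $d<0$, then $n\geq1$, so $\theta_2=1$ and we may use it with the indices interchanged; in this case $a_2b_1\leq\e^{1-|d|}$. In both cases,
\[
\tr_\S(f_{1,m},f_{2,n},f_3)\lesssim L\,(1+|m-n|)\,\e^{-|m-n|}\big(\|w_{1,m}\|_1+\|w_{2,n}\|_1\big).
\]
The model sum is subadditive in each argument, and $\sum_m\|w_{j,m}\|_1=|F_3|$. Summation over $m$ and $n$ proves \eqref{goal}.

\subsection{Proof of Theorem \ref{main}: passage to the limit}
By Young's inequality and $1/\alpha_j\leq2$, the integral defining $\BHT_N(h_1,h_2)$, taken with $|K_N|$, is an integrable function. So \eqref{reduction}, \eqref{goal} and dominated convergence give, after undoing the normalization,
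\begin{equation}\label{trunc}
\int_{F_3'}|\BHT_N(f_1,f_2)|\lesssim L\,\|h_1\|_{\frac1{\alpha_1}}\|h_2\|_{\frac1{\alpha_2}}|F_3|^{\alpha_3}
\end{equation}
for all $N$ and all measurable $|f_j|\leq h_j$. Choosing $h_j=|f_j|$ and $F_3=\{|\BHT_N(f_1,f_2)|>\lambda\}$, we see that $\BHT_N$ maps $L^{1/\alpha_1}\times L^{1/\alpha_2}$ into $L^{1/(1-\alpha_3),\infty}$ with norm $\lesssim L$. By \eqref{conv}, $\BHT$ obeys the same bound on Schwartz functions, and it extends by continuity. The uniform bound, \eqref{conv} and density show that $\BHT_N(f_1,f_2)\to\BHT(f_1,f_2)$ in measure on $F_3$ whenever $f_j\in L^{1/\alpha_j}$. Since $F_3'$ does not depend on $N$, Fatou's lemma transfers \eqref{trunc} to $\BHT$. This completes the proof.\qed

\medskip
As usual, the continuous extensions of $\BHT$ for different exponents agree on common domains, by simultaneous approximation with Schwartz functions. For an argument in $L^\infty$, the extension is defined by duality.

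\subsection{Proof of Corollary \ref{corner}}
Apply Theorem \ref{main} with $h_1=\one_{F_1}$, $h_2=|f_2|$, $\alpha_2=\frac12$ and $\alpha_1=1-1/L$, where $L=4\log(\e+|F_3|/|F_1|)$. The resulting bound is a constant times
\[
L\,|F_1|\,\|f_2\|_2|F_3|^{-\frac12}\big(|F_3|/|F_1|\big)^{\frac1L},
\]
and the last factor is at most $\e^{1/4}$.\qed

\subsection{Proof of Corollary \ref{line}}
For $\alpha_1\geq\frac34$ this is Theorem \ref{main} with $\alpha_2=\frac12$ and $h_j=|f_j|$. For $\alpha_1<\frac34$, normalize $\|f_1\|_{1/\alpha_1}=|F_3|^{\alpha_1}$ and $\|f_2\|_2=|F_3|^{1/2}$. We must bound the form by $C_{\vec\beta}|F_3|$. Split $f_1=f_1\one_{\{|f_1|\leq1\}}+f_1\one_{\{|f_1|>1\}}$. The first summand is handled by the bound $L^\infty\times L^2\to L^2$ of \eqref{LT}. The second has $L^{4/3}$ norm at most $|F_3|^{3/4}$, so the case $\alpha_1=\frac34$ applies to it and provides $F_3'$.\qed

\end{document}
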